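\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\BC}{{\mathbb C}}\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\sD}{{\mathcal D}}\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}\newcommand{\sW}{{\mathcal W}}
\newcommand{\sY}{{\mathcal Y}}\newcommand{\cE}{{\mathscr E}}
\newcommand{\Ga}{\Gamma}\newcommand{\De}{\Delta}\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}\newcommand{\om}{\omega}\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\ands}{\quad\mbox{and}\quad}
\newcommand{\LDS}{\{A,T',U',R,Q\}}

\newtheorem{theorem}{Theorem}[section]
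\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Relaxed commutant lifting: the diameter of the set of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47A20, 47A57, 47A13}
\keywords{commutant lifting, unique solution, diameter, row contractions}

\begin{abstract}
We compute the exact diameter and Chebyshev radius of the set of solutions to the
relaxed commutant lifting problem, in the norm of the associated $H^2$ interpolation
problem. The formula holds for all data and in any number of noncommuting variables.
The case of diameter zero in one variable is ter Horst's uniqueness theorem. For
the noncommutative commutant lifting theorem we also find the diameter in the operator
norm, and we settle the uniqueness problem for time-variant relaxed commutant lifting.
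\end{abstract}

\maketitle

\section*{Introduction}

In this paper we determine how far apart two solutions to the relaxed commutant
lifting problem can be. This problem, which generalizes that of Sz.-Nagy and Foias
\cite{NF68}, is due to Foias, Frazho and Kaashoek \cite{FFK02}. Its solutions were
described in \cite{LT06,FtHK06}, and Popescu \cite{P07} carried the problem and the
description over to row contractions. For one variable, ter Horst \cite{tH08}
characterized the data for which there is only one solution. We obtain that
characterization as the degenerate case of a formula for the diameter of the set of
solutions, and we prove the formula in any number of variables.

Fix $d\in\{1,2,\ldots,\infty\}$, and write $\sH^d$ and $A^{(d)}$ for the direct sums
of $d$ copies of a Hilbert space $\sH$ and of an operator $A$. A \emph{data set}
$\LDS$ consists of contractions $A:\sH\to\sH'$ and $T':\sH'^d\to\sH'$, the minimal
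isometric lifting $U':\sK'^d\to\sK'$ of $T'$, and operators $R:\sH_0\to\sH^d$ and
$Q:\sH_0\to\sH$ with
\[
T'A^{(d)}R=AQ\ands R^*R\leq Q^*Q .
\]
A \emph{contractive interpolant} is a contraction $B:\sH\to\sK'$ such that
\[
\Pi_{\sH'}B=A\ands U'B^{(d)}R=BQ .
\]
Here $\Pi_\sV$ is the orthogonal projection onto a subspace $\sV$, with $\sV$ as its
target space. For $d=1$ this is the problem of \cite{FFK02}, and for block diagonal
$R$ it is the problem of \cite{P07}.

For a contraction $X$ let $D_X=(I-X^*X)^{1/2}$, and let $\sD_X$ be the closure of the
range of $D_X$. Put $\sU=\sD_A$, $\sY=\sD_{T'}$ and $\sF=\overline{D_AQ\sH_0}$. The
\emph{underlying contraction}
\begin{equation}\label{om}
\om=\mat{\om_1\\ \om_2}:\sF\to\mat{\sY\\ \sU^d},\qquad \sF\subset\sU,
\end{equation}
is defined by $\om_1D_AQ=D_{T'}A^{(d)}R$ and $\om_2D_AQ=D_A^{(d)}R$. Let $\om_{2,i}$ be
the components of $\om_2$, and set $\tau_i=\om_{2,i}\Pi_\sF$. For a word
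$\al=i_1\cdots i_n$ in $d$ letters we write $\tau^\al=\tau_{i_n}\cdots\tau_{i_1}$, with
$\tau^\emptyset=I$. The Fock space $\ell^2_d(\sY)$ consists of the square summable
families $(x_\al)$ in $\sY$ indexed by all words; for $d=1$ it is the Hardy space
$H^2(\sY)$. Define
\begin{gather*}
\sN=\{u\in\sU\mid \tau^\al u\in\sF\mbox{ for every word }\al\},\\
\Ga_0:\sN\to\ell^2_d(\sY),\qquad(\Ga_0u)_\al=\om_1\tau^\al u .
\end{gather*}
The operator $\Ga_0$ is a contraction, and the number that governs our results is
\begin{equation}\label{rho}
\rho=\|I-\Ga_0\Ga_0^*\|^{1/2}.
\end{equation}
We measure the distance between contractive interpolants $B$ and $B'$ by
\[
\delta(B,B')=\min\{c\geq0\mid \|(B-B')h\|\leq c\|D_Ah\|\mbox{ for all }h\in\sH\}.
\]

\begin{theorem}\label{main1}
Let $\LDS$ be a data set. If $\sF=\sD_A$, there is exactly one contractive interpolant.
Otherwise the set of contractive interpolants has diameter $2\rho$ with respect to
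$\delta$. In particular, the contractive interpolant is unique if and only if
\begin{itemize}
\item[\textup{(i)}] $\sF=\sD_A$, or
\item[\textup{(ii)}] $\om_1\Pi_\sF\tau^\al$ is a co-isometry for every word $\al$.
\end{itemize}
\end{theorem}

For $d=1$ the last assertion is the main theorem of \cite{tH08}. To our knowledge the
value of the diameter is new for every $d$, and the uniqueness criterion is new for
$d\geq2$.

As in \cite{FtHK07,tH08}, we pass to an interpolation problem. Let $S_i$ be the
isometry on $\ell^2_d(\sY)$ given by $(S_i^*x)_\al=x_{i\al}$, let
$S=\mat{S_1&S_2&\cdots}$, and let $E$ embed $\sY$ at the empty word, so that
$\mat{E&S}$ is unitary. Given any contraction $\om$ of the form \eqref{om}, a
\emph{solution} is a contraction $\Ga:\sU\to\ell^2_d(\sY)$ with
\begin{equation}\label{int}
\Ga|_\sF=E\om_1+S\Ga^{(d)}\om_2 .
\end{equation}
One solution is the \emph{central solution} $\Ga_c$, given by
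$(\Ga_cu)_\al=\om_1\Pi_\sF\tau^\al u$.

By \cite{P89} we may assume that $\sK'=\sH'\oplus\ell^2_d(\sD_{T'})$ and
$U'=\left[\begin{smallmatrix}T'&0\\ ED_{T'}&S\end{smallmatrix}\right]$. The contractions
$B$ with $\Pi_{\sH'}B=A$ are then the operators
\begin{equation}\label{BGa}
B=\mat{A\\ \Ga D_A},\qquad \Ga:\sD_A\to\ell^2_d(\sD_{T'})\mbox{ a contraction},
\end{equation}
and $U'B^{(d)}R=BQ$ is equivalent to \eqref{int}. Under this correspondence
$\delta(B,B')=\|\Ga-\Ga'\|$. For $d=1$ this is the norm of the space
$\mathbf H^2(\sU,\sY)$ in which the problem is posed in \cite{FtHK07,tH08}. Thus
Theorem \ref{main1} is a consequence of the next result.

\begin{theorem}\label{main2}
Let $\om$ be a contraction of the form \eqref{om}. Every solution coincides with
$\Ga_0$ on $\sN$; in particular, $\Ga_c$ is the only solution if $\sF=\sU$. If
$\sF\neq\sU$, then
\[
\sup\{\|\Ga-\Ga'\|\mid \Ga,\Ga'\mbox{ solutions}\}=2\rho ,
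\]
and the closed ball with center $\Ga_0\Pi_\sN$ and radius $\rho$ is a smallest ball
that contains all solutions. Moreover, $\rho=0$ if and only if condition \textup{(ii)}
holds.
\end{theorem}

The set of \emph{all} contractive extensions of $\Ga_0$ has diameter $2\rho$. So the
theorem says that the remaining conditions in \eqref{int} never make the diameter
smaller. In view of (ii) one might expect $2\|D_{\Ga_c^*}\|$ instead of $2\rho$, but
this number can be arbitrarily small while the diameter is $2$; see Example
\ref{ex:jump}.

The lower bound is proved by solving the problem on a suitable finite dimensional
co-invariant subspace. For $d=1$ this subspace is spanned by one Szeg\H{o} kernel, and
the argument is in the spirit of the classical Weyl balls; cf.\ \cite{BDFKMM}. For
$d\geq2$ we use kernels at matrix points close to an irreducible row co-isometry. The
idea that interpolation becomes simple near such points comes from Augat, Jury and
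Pascoe \cite[Section 8]{AJP}.

Four sections follow. Section \ref{sec:red} relates $\rho$ to the Redheffer
coefficients and shows that partial solutions can be extended. Section \ref{sec:diam}
contains the proof of Theorem \ref{main2}, an example, and a uniqueness criterion for
individual vectors. In Section \ref{sec:rcl} we turn to the operator norm of $B-B'$. We
find the exact diameter for the noncommutative commutant lifting theorem; for general
data we obtain only bounds in that norm. In Section \ref{sec:tv} we solve the
time-variant uniqueness problem left open in \cite{FtHK08}.

We fix some further notation. Subspaces are closed, and $\sG=\sU\ominus\sF$. The
symbols $S_i$ and $E$ are used for every coefficient space. The length of
$\al=i_1\cdots i_n$ is $|\al|=n$, and $S_\al=S_{i_1}\cdots S_{i_n}$. For any tuple $Z$
the product $Z^\al$ is formed in the same order as $\tau^\al$, so that
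$Z^{\beta\al}=Z^\al Z^\beta$. A subspace is \emph{co-invariant} if it is invariant under
each $S_i^*$. An operator from $\ell^2_d(\sV)$ to $\ell^2_d(\sW)$ is
\emph{multi-analytic} if it intertwines the $S_i$. We write such an operator as
$M_\Psi$, with coefficients $\Psi_\al:\sV\to\sW$ given by $\Psi_\al v=(M_\Psi Ev)_\al$.
Then $(M_\Psi^*x)_\beta=\sum_\al\Psi_\al^*x_{\beta\al}$.

\section{The Redheffer coefficients and partial solutions}\label{sec:red}

Let $\om$ be a contraction of the form \eqref{om}. Put
$C=\left[\begin{smallmatrix}\Pi_\sG\\ \om_1\Pi_\sF\end{smallmatrix}\right]$ and
$\tau=\om_2\Pi_\sF$. Iterating the inequality $\|Cu\|^2+\sum_i\|\tau_iu\|^2\leq\|u\|^2$,
we see that $(\Om u)_\al=C\tau^\al u$ defines a contraction
\begin{equation}\label{Om}
\Om=\mat{\Ga_\sG\\ \Ga_c}:\sU\to\mat{\ell^2_d(\sG)\\ \ell^2_d(\sY)},\qquad
\Om=EC+S\Om^{(d)}\tau .
\end{equation}
In particular, $\Ga_c$ is a solution and $\Ga_0=\Ga_c|_\sN$. The kernel of $\Ga_\sG$ is
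$\sN$, so the range of $\Ga_\sG^*$ is dense in $\sU\ominus\sN$.

We shall use the following observation twice. Suppose a positive operator $P$ on
$\ell^2_d(\sW)$ and an operator $\Theta:\sV\to\ell^2_d(\sW)$ satisfy
\begin{equation}\label{stein}
P=\Theta\Theta^*+\sum_iS_iPS_i^* .
\end{equation}
Since $\sum_{|\beta|=n}S_\beta PS_\beta^*\to0$ strongly, iteration gives
$P=\sum_\beta S_\beta\Theta\Theta^*S_\beta^*$. Hence $M_\Psi S_\beta E=S_\beta\Theta$
defines a multi-analytic operator with $M_\Psi M_\Psi^*=P$.

The next lemma is standard in system theory. For $d=1$ it is Theorem 1.2 of
\cite{tH08}, and $\Phi_1$, $\Phi_2$ are the Redheffer coefficients $\Phi_{1,1}$,
$\Phi_{2,1}$ of that paper.

\begin{lemma}\label{lem:coiso}
There are multi-analytic operators $M_{\Phi_1}$ and $M_{\Phi_2}$ such that
\begin{equation}\label{coef}
\mat{M_{\Phi_1}&\Ga_\sG\\ M_{\Phi_2}&\Ga_c}:
\mat{\ell^2_d(\sD_{\om^*})\\ \sU}\to\mat{\ell^2_d(\sG)\\ \ell^2_d(\sY)}
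\end{equation}
is a co-isometry. That is, for $p\in\ell^2_d(\sG)$ and $x\in\ell^2_d(\sY)$,
\begin{equation}\label{key}
\|\Ga_\sG^*p+\Ga_c^*x\|^2=\|p\|^2+\|x\|^2-\|M_{\Phi_1}^*p+M_{\Phi_2}^*x\|^2 .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Regroup the rows of the co-isometry
$\left[\begin{smallmatrix}\Pi_\sG&0\\ \om\Pi_\sF&D_{\om^*}\end{smallmatrix}\right]$ so that
it becomes an operator $\left[\begin{smallmatrix}C&D\\ \tau&J\end{smallmatrix}\right]$ from
$\sU\oplus\sD_{\om^*}$ to $(\sG\oplus\sY)\oplus\sU^d$. Put $\Theta=ED+S\Om^{(d)}J$. Then
\[
\mat{\Om&\Theta}=\mat{E&S\Om^{(d)}}\mat{C&D\\ \tau&J},
\]
and hence $\Om\Om^*+\Theta\Theta^*=EE^*+\sum_iS_i\Om\Om^*S_i^*$. Thus \eqref{stein} holds
for $P=I-\Om\Om^*$.
\end{proof}

\begin{lemma}\label{lem:rho}
For $t>0$ the operator
$\left[\begin{smallmatrix}M_{\Phi_1}\\ t^{-1}M_{\Phi_2}\end{smallmatrix}\right]$ is a
contraction if and only if $t\geq\rho$. Moreover, $\rho=0$ if and only if condition
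\textup{(ii)} holds.
\end{lemma}

\begin{proof}[\bf Proof]
We have $\|\Ga_0^*x\|=\|\Pi_\sN\Ga_c^*x\|=\inf_p\|\Ga_\sG^*p+\Ga_c^*x\|$. The inequality
$t\geq\rho$ means that $\|\Ga_0^*x\|^2\geq(1-t^2)\|x\|^2$ for all $x$. By \eqref{key}
this is equivalent to
\[
\|M_{\Phi_1}^*p+M_{\Phi_2}^*x\|^2\leq\|p\|^2+t^2\|x\|^2\quad\mbox{for all }p,x,
\]
which proves the first claim. Consequently $\rho=0$ if and only if $M_{\Phi_2}=0$, that
is, if and only if $I-\Ga_c\Ga_c^*=0$. This positive operator vanishes precisely when
its diagonal blocks do, and that is condition (ii).
\end{proof}

For $d=1$ each value $\Phi_1(\la)$, $|\la|<1$, is a strict contraction, because
$\Phi_1(0)=0$. The lemma then gives
$\rho=\sup_{|\la|<1}\|\Phi_2(\la)D_{\Phi_1(\la)}^{-1}\|$.

Let $\sM\subset\ell^2_d(\sY)$ be co-invariant. We call an operator $\La:\sM\to\sU$ a
\emph{partial solution} if
\begin{equation}\label{partial}
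\Pi_\sF\La x=\om_1^*E^*x+\sum_i\om_{2,i}^*\La S_i^*x\qquad(x\in\sM).
\end{equation}
Thus $\Ga$ is a solution if and only if $\Ga^*$ is a contractive partial solution on
all of $\ell^2_d(\sY)$. The following lemma is proved by the one-step method of Parrott
\cite{Pa78}.

\begin{lemma}\label{lem:ext}
For each contractive partial solution $\La$ on $\sM$ there is a solution $\Ga$ with
$\Ga^*|_\sM=\La$.
\end{lemma}

\begin{proof}[\bf Proof]
The subspace $\sM_1=\{x\mid S_i^*x\in\sM\mbox{ for all }i\}$ contains $\sM$ and is
co-invariant. Since $\om$ and $\La$ are contractions and $\mat{E&S}$ is unitary, the
right hand side of \eqref{partial} defines a contraction $\La_\sF:\sM_1\to\sF$. It agrees
with $\Pi_\sF\La$ on $\sM$. By Parrott's theorem there is a contraction
$\La_1:\sM_1\to\sU$ with $\La_1|_\sM=\La$ and $\Pi_\sF\La_1=\La_\sF$. This is a partial
solution on $\sM_1$. After $n$ such steps the domain contains every $x$ supported on
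words of length less than $n$. The union of the domains is therefore dense, and we
extend by continuity.
\end{proof}

\section{The diameter of the set of solutions}\label{sec:diam}

In this section we prove Theorem \ref{main2}. The main step is to show that the adjoint
of a multi-analytic operator of norm greater than one expands \emph{every} nonzero
vector in some finite dimensional co-invariant subspace.

By a \emph{point} we mean a $d$-tuple $Z$ of $n\times n$ matrices, only finitely many of
them nonzero, with $\|\sum_iZ_iZ_i^*\|<1$. For a multi-analytic operator $M_\Psi$ put
\[
\Psi(Z)=\sum_{j=0}^\infty\sum_{|\al|=j}Z^\al\otimes\Psi_\al .
\]
The $j$th term has norm at most $\|\sum_iZ_iZ_i^*\|^{j/2}\|M_\Psi\|$, so $\Psi(Z)$
depends analytically on $Z$. For $a\in\BC^n$ and $z\in\BC^n\otimes\sW$ define
$k_Z(a,z)\in\ell^2_d(\sW)$ by
\[
k_Z(a,z)_\al=\big((Z^\al a)^*\otimes I\big)z .
\]
This vector is linear in $z$ and conjugate linear in $a$. Writing
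$\cE_Z(P)=\sum_iZ_iPZ_i^*$, we read off from the definitions that
\begin{gather}
S_i^*k_Z(a,z)=k_Z(Z_ia,z),\qquad M_\Psi^*k_Z(a,z)=k_Z(a,\Psi(Z)^*z),\label{ker1}\\
\|k_Z(a,z)\|^2=\sum_{j=0}^\infty\ip{(\cE_Z^j(aa^*)\otimes I)z}{z}.\label{ker2}
\end{gather}

Let $W$ be a finite row co-isometry of $n\times n$ matrices, so
$\sum_iW_iW_i^*=I$; if necessary we complete it to a $d$-tuple by zeros. For $|\la|<1$
and $a$ running through an orthonormal basis, the numbers $\|k_{\la W}(a,z)\|^2$ add up
to $\|z\|^2/(1-|\la|^2)$. With \eqref{ker1} this gives
\begin{equation}\label{vN}
\|\Psi(\la W)\|\leq\|M_\Psi\|.
\end{equation}
We call $W$ \emph{irreducible} if the $W_i$ generate the algebra of all $n\times n$
matrices. The next lemma is a form of the Perron--Frobenius theorem of \cite{EHK}; cf.\
\cite{AJP}.

\begin{lemma}\label{lem:PF}
Let $W$ be an irreducible row co-isometry. There is a positive definite matrix $\sigma$
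with the following property. For each $\ep>0$ there is an $r_0<1$ such that, for
$r_0<|\la|<1$ and all $\sW$, $a$ and $z$,
\[
(1-\ep)\ip{\sigma a}{a}\|z\|^2\leq(1-|\la|^2)\|k_{\la W}(a,z)\|^2
\leq(1+\ep)\ip{\sigma a}{a}\|z\|^2 .
\]
\end{lemma}

\begin{proof}[\bf Proof]
The map $\cE=\cE_W$ is unital and completely positive, hence contractive. Therefore, as
$s\uparrow1$, the means $(1-s)\sum_js^j\cE^j$ converge in norm to a projection onto the
fixed points of $\cE$. If $P=P^*$ is a fixed point with least eigenvalue $c$, then
$P-cI$ is a positive fixed point. Its kernel is nonzero and invariant under each
$W_i^*$, so $P=cI$. Hence the limit has the form $P\mapsto\mathrm{tr}(\sigma P)I$, where
$\sigma\geq0$ has trace one and $\sigma=\sum_iW_i^*\sigma W_i$. The kernel of $\sigma$ is
a proper subspace invariant under each $W_i$, so $\sigma$ is positive definite. It
follows that
\[
\Big\|(1-s)\sum_js^j\cE^j(aa^*)-\ip{\sigma a}{a}I\Big\|\leq\ep\ip{\sigma a}{a}
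\]
for all $a$, once $s$ is close to $1$. Now use \eqref{ker2} and
$\cE_{\la W}=|\la|^2\cE$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $M_\Psi$ be multi-analytic with $\|M_\Psi\|>1$. Then there are a point $Z$ and a
vector $z$ such that
\begin{equation}\label{expand}
\|M_\Psi^*k_Z(a,z)\|>\|k_Z(a,z)\|\quad\mbox{for all }a\neq0 .
\end{equation}
If $d\geq2$ and $M_{\Psi'}$ is a second multi-analytic operator of norm greater than
one, then $Z$ can be chosen so that \eqref{expand} also holds for $\Psi'$ and some
vector $z'$.
\end{lemma}

\begin{proof}[\bf Proof]
If $d=1$, take for $Z$ a number $\la$ in the unit disc with $\|\Psi(\la)\|>1$, and take
$z$ with $\|\Psi(\la)^*z\|>\|z\|$.

Let $d\geq2$. It suffices to prove the second statement. Put $\mu=\|M_\Psi\|$ and
$\mu'=\|M_{\Psi'}\|$, choose $\kappa$ with $1<\kappa<\min(\mu,\mu')$, and set
$\gamma=\kappa\max(\mu,\mu')<\mu\mu'$. The function
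\[
f(Z)=\|\Psi(Z)\|\,\|\Psi'(Z)\|=\|\Psi(Z)\otimes\Psi'(Z)\|
\]
is the norm of an analytic function, so it obeys the maximum principle. We first find
an irreducible row co-isometry $W$ and an $s\in(0,1)$ with $f(sW)>\gamma$.

Take a finite $d_0$ with $2\leq d_0\leq d$. Let $\BC^n$ have an orthonormal basis
$e_\beta$ indexed by the words of length at most $m$ in the first $d_0$ letters. Put
$Y_ie_\beta=e_{\beta i}$ if $\beta i$ is such a word, and $Y_ie_\beta=0$ otherwise. Then
$Y$ is a row contraction, and the finite sums $\Psi(Y)$ and $\Psi'(Y)$ are the
compressions of $M_\Psi$ and $M_{\Psi'}$ to the vectors supported on these words. For
large $m$ and $d_0$ we therefore have $f(Y)>\gamma$, and then $f(sY)>\gamma$ for some
$s\in(0,1)$.

Write the $n\times nd_0$ matrix $Y$ as $X_1\mathrm{diag}(\zeta_1,\ldots,\zeta_n)X_2$,
with $X_1$ unitary, $X_2$ co-isometric and $0\leq\zeta_j\leq1$. By the maximum principle
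on the polydisc we can replace the $\zeta_j$ by numbers of modulus one without
decreasing $f(sY)$. This yields a row co-isometry $W$ with $f(sW)>\gamma$.

The $n\times nd_0$ co-isometries form a connected real analytic manifold. The ones that
are not irreducible are the common zeros of a family of polynomials, namely the
$n^2\times n^2$ determinants formed from the matrices $W^\al$. These do not all vanish
identically: take for $\sqrt2\,W_1$ a diagonal unitary with distinct entries, for
$\sqrt2\,W_2$ the cyclic permutation matrix, and $W_i=0$ for $i>2$. So the irreducible
co-isometries are dense, and we may assume that $W$ is irreducible.

Choose $\ep>0$ with $(1-\ep)\kappa^2>1+\ep$, let $r_0$ be as in Lemma \ref{lem:PF}, and
fix $r$ with $\max(s,r_0)<r<1$. By the maximum principle there is a $\la$ with $|\la|=r$
and $f(\la W)>\gamma$. Put $Z=\la W$. By \eqref{vN} both $\|\Psi(Z)\|$ and
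$\|\Psi'(Z)\|$ exceed $\kappa$. Take $z$ with $\|\Psi(Z)^*z\|>\kappa\|z\|$. For $a\neq0$,
formula \eqref{ker1} and Lemma \ref{lem:PF} give
\begin{align*}
(1-r^2)\|M_\Psi^*k_Z(a,z)\|^2&\geq(1-\ep)\kappa^2\ip{\sigma a}{a}\|z\|^2\\
&>(1+\ep)\ip{\sigma a}{a}\|z\|^2\geq(1-r^2)\|k_Z(a,z)\|^2 .
\end{align*}
The same argument applies to $\Psi'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
The statement about $\rho=0$ is part of Lemma \ref{lem:rho}. Let $\Ga$ be a solution.
For $u\in\sN$ we have $\tau_iu\in\sN$, and \eqref{int} gives $(\Ga u)_\emptyset=\om_1u$ and
$(\Ga u)_{i\al}=(\Ga\tau_iu)_\al$. By induction on the length of the word,
$\Ga u=\Ga_0u$. If $\sF=\sU$, then $\sN=\sU$, and so $\Ga=\Ga_c$. In general
$X=\Ga-\Ga_0\Pi_\sN$ satisfies
\[
XX^*=\Ga\Ga^*-\Ga_0\Ga_0^*\leq I-\Ga_0\Ga_0^*,
\]
so all solutions lie in the ball of radius $\rho$ about $\Ga_0\Pi_\sN$. It remains to
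show that the diameter is at least $2\rho$ when $\sG\neq\{0\}$ and $\rho>0$. This will
also show that no ball of smaller radius contains all solutions.

Fix $t$ with $\rho/\sqrt2<t<\rho$, and put $\eta=t-\sqrt{\rho^2-t^2}>0$. By Lemma
\ref{lem:rho} we can apply Lemma \ref{lem:loc} to
\begin{equation}\label{Psit}
M_\Psi=\mat{M_{\Phi_1}\\ t^{-1}M_{\Phi_2}}.
\end{equation}
Write the resulting vector as $z=p\oplus ty$, with $p\in\BC^n\otimes\sG$ and
$y\in\BC^n\otimes\sY$, and abbreviate $k_Z$ to $k$. Then \eqref{expand} reads
\[
\|M_{\Phi_1}^*k(a,p)+M_{\Phi_2}^*k(a,y)\|^2>\|k(a,p)\|^2+t^2\|k(a,y)\|^2 ,
\]
and \eqref{key} turns this into
\begin{equation}\label{small}
\|\Ga_\sG^*k(a,p)+\Ga_c^*k(a,y)\|^2<(1-t^2)\|k(a,y)\|^2\qquad(a\neq0).
\end{equation}
In particular, the map $a\mapsto k(a,y)$ is one-to-one. Its range $\sM$ is co-invariant
by \eqref{ker1}. For $q\in\BC^n\otimes\sG$ we can thus define a linear operator
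\[
\De_q:\sM\to\sU\ominus\sN,\qquad \De_qk(a,y)=\Ga_\sG^*k(a,q).
\]
From \eqref{Om} we have $\Pi_\sG\Ga_\sG^*=E^*$ and
$\Pi_\sF\Ga_\sG^*=\sum_i\om_{2,i}^*\Ga_\sG^*S_i^*$. The first identity gives
$\Pi_\sG\De_qk(a,y)=(a^*\otimes I)q$, so $\De_q\neq0$ whenever $q\neq0$. The second one,
with \eqref{ker1}, gives
\[
\Pi_\sF\De_qx=\sum_i\om_{2,i}^*\De_qS_i^*x\qquad(x\in\sM).
\]
So adding a multiple of $\De_q$ to a partial solution on $\sM$ produces another one.

Consider the partial solution $\La=\Ga_c^*|_\sM+\De_p$. Let $x\in\sM$ be a unit vector.
By \eqref{small} we have $\|\La x\|^2\leq1-t^2$. On the other hand,
$\Pi_\sN\La x=\Ga_0^*x$ and $\|\Ga_0^*x\|^2\geq1-\rho^2$. Hence
\[
\|\Pi_\sN\La x\|^2\leq1-t^2\ands\|\Pi_{\sU\ominus\sN}\La x\|^2\leq\rho^2-t^2 .
\]
Choose any nonzero $q\in\BC^n\otimes\sG$, and put $\De=\eta\De_q/\|\De_q\|$. Since $\De$
maps into $\sU\ominus\sN$,
\[
\|(\La\pm\De)x\|^2\leq1-t^2+\big(\sqrt{\rho^2-t^2}+\eta\big)^2=1 .
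\]
By Lemma \ref{lem:ext} there are solutions $\Ga_+$ and $\Ga_-$ with
$\Ga_\pm^*|_\sM=\La\pm\De$. They satisfy
\begin{equation}\label{far}
(\Ga_+-\Ga_-)^*|_\sM=2\De ,
\end{equation}
so $\|\Ga_+-\Ga_-\|\geq2\eta$. Finally, $\eta\to\rho$ as $t\uparrow\rho$.
\end{proof}

\begin{example}\label{ex:jump}
Let $d=1$ and $\sY=\BC$. Let $\sU$ have an orthonormal basis $e_0,e_1,\ldots$, and let
$\sF=\{e_0\}^\perp$. For $c,s\geq0$ with $c^2+s^2\leq1$ define
\[
\om e_1=c\oplus se_0\ands\om e_{j+1}=0\oplus e_j\quad(j\geq1).
\]
For $c=1$ this is Example 2.1 of \cite{tH08}. We have $\Ga_ce_0=0$ and
$\Ga_ce_j=c\la^{j-1}$ for $j\geq1$, so $\|D_{\Ga_c^*}\|=\sqrt{1-c^2}$. If $s=0$, then
$\sN=\sF$ and the diameter is $2\sqrt{1-c^2}$. Hence every value in $[0,2]$ occurs. If
$s>0$, then $\ip{\tau^ju}{e_0}=s\ip{u}{e_j}$ for $j\geq1$, so $\sN=\{0\}$ and the
diameter is $2$. Thus an arbitrarily small change of $\om$ can turn a problem with a
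unique solution into one with the largest possible diameter.
\end{example}

In two common situations no intermediate values occur.

\begin{corollary}\label{cor:02}
Assume that $\sF\neq\sU$.
\begin{itemize}
\item[\textup{(a)}] If $\sY\neq\{0\}$ and $\Ga_0$ is compact, in particular if
$\dim\sN<\infty$, then the set of solutions has diameter $2$.
\item[\textup{(b)}] If $\om$ is an isometry and $\sum_{|\al|=j}\|\tau^\al u\|^2\to0$ as
$j\to\infty$ for each $u\in\sN$, then the diameter is $0$ or $2$.
\end{itemize}
\end{corollary}

\begin{proof}[\bf Proof]
In case (a) the space $\ell^2_d(\sY)$ is infinite dimensional, so
$\|I-\Ga_0\Ga_0^*\|=1$. In case (b) we have
$\|u\|^2=\sum_{|\al|<j}\|\om_1\tau^\al u\|^2+\sum_{|\al|=j}\|\tau^\al u\|^2$ for
$u\in\sN$. Hence $\Ga_0$ is an isometry and $I-\Ga_0\Ga_0^*$ is a projection.
\end{proof}

The uniqueness criterion also holds one vector at a time.

\begin{proposition}\label{pr:local}
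Assume that $\sF\neq\sU$, and let $x\in\ell^2_d(\sY)$. Then $\Ga^*x$ is the same for all
solutions $\Ga$ if and only if $\|\Ga_c^*x\|=\|x\|$.
\end{proposition}

\begin{proof}[\bf Proof]
By \eqref{key}, $\|\Ga_c^*x\|=\|x\|$ if and only if $w=M_{\Phi_2}^*x$ is zero. If $w=0$,
then \eqref{key} gives $\|\Ga_\sG^*p+\Ga_c^*x\|\geq\|x\|$ for all $p$, so
$\|\Ga_0^*x\|=\|x\|$. For each solution $\Ga$ we have $\Pi_\sN\Ga^*x=\Ga_0^*x$ and
$\|\Ga^*x\|\leq\|x\|$, and therefore $\Ga^*x=\Ga_0^*x$.

Suppose that $w_\beta\neq0$ for some word $\beta$. Take a unit vector $g\in\sG$, and put
$v=w_\beta/(2\|w_\beta\|)$. Let $M_V$ be the multi-analytic operator whose only nonzero
coefficient is $V_\beta=\ip{\cdot}{g}v$; its norm is $1/2$. By \eqref{Om} the operator
$\Ga=\Ga_c+M_{\Phi_2}M_V\Ga_\sG$ satisfies \eqref{int}. For $u\in\sU$ put
$h=M_V\Ga_\sG u$. As \eqref{coef} is a contraction,
\[
\|M_{\Phi_1}h+\Ga_\sG u\|^2+\|\Ga u\|^2\leq\|h\|^2+\|u\|^2 .
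\]
Since $\|M_{\Phi_1}h+\Ga_\sG u\|\geq\|\Ga_\sG u\|-\|h\|\geq\|h\|$, we get
$\|\Ga u\|\leq\|u\|$. Thus $\Ga$ is a solution. As $\Ga_\sG g=Eg$, we have
$\ip{(\Ga-\Ga_c)g}{x}=\ip{v}{w_\beta}\neq0$.
\end{proof}

Combining this with Lemma \ref{lem:ext}, we see that a co-invariant subspace $\sM$
carries exactly one contractive partial solution if and only if $\sF=\sU$ or
$\Ga_c^*|_\sM$ is an isometry. When $\sM$ is the symmetric Fock space, this settles
uniqueness for the commutative version of the problem on the Drury--Arveson space.

\section{Relaxed commutant lifting}\label{sec:rcl}

We now take a data set $\LDS$ and consider the diameter in the operator norm,
\[
\mathbf d=\sup\{\|B-B'\|\mid B,B'\mbox{ contractive interpolants}\}.
\]
Let $\rho'$ be the norm of the restriction of $D_A$ to $\sD_A\ominus\sN$.
\medskip

\noindent{\bf General data.}
By \eqref{BGa} we have $\|B-B'\|=\|D_A(\Ga-\Ga')^*\|$, and $(\Ga-\Ga')^*$ maps into
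$\sD_A\ominus\sN$. If $\sF\neq\sD_A$, then Theorem \ref{main2} yields
\begin{equation}\label{bounds}
2\rho\sqrt{1-\|A\|^2}\leq\mathbf d\leq2\rho\rho'.
\end{equation}
If in addition $A$ is a partial isometry, then $\delta(B,B')=\|B-B'\|$ and
$\mathbf d=2\rho$. The next example shows that the upper bound in \eqref{bounds} is not
always attained. We do not have a closed formula for $\mathbf d$ that covers all data.

\begin{example}
Let $\sH=\BC^2$ with basis $e_1,e_2$, let $\sH_0=\sH'=\BC$, and let $T'=0$. Put $Q1=e_2$,
$R1=(e_1,0,\ldots)$ and $A=\mat{\sqrt{1-s^2}&0}$, where $0<s\leq1$. Then
$D_A=\mathrm{diag}(s,1)$, $\sF=\BC e_2$ and $\tau_1e_2=se_1$. So $\sN=\{0\}$ and
$\rho=\rho'=1$. For any two contractive interpolants, $\|(B-B')e_1\|\leq2s$ and
$(B-B')e_2=U_1'(B-B')e_1$, where $U_1'$ is the first entry of $U'$. Hence
$\mathbf d\leq2\sqrt2\,s$, which is less than $2\rho\rho'=2$ for small $s$.
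\end{example}

\noindent{\bf The noncommutative commutant lifting theorem.}
The setting of Popescu's theorem \cite{P89} is the case where $R$ is the identity on
$\sH_0=\sH^d$ and $Q=\mat{Q_1&Q_2&\cdots}$ is an isometry. Here the upper bound is exact.

\begin{theorem}\label{th:classical}
Let $d\geq2$, let $R$ be the identity on $\sH^d$, and let $Q$ be an isometry. Then
$\mathbf d=2\rho\rho'$.
\end{theorem}

\begin{proof}[\bf Proof]
If $\sF=\sD_A$, both sides are zero. By \eqref{bounds} we may therefore assume that
$\sG\neq\{0\}$ and $\rho\rho'>0$, and we need only prove that $\mathbf d\geq2\rho\rho'$.

Put $X=\Ga_\sG D_A$. For $h\in\sH$ we have $D_AQ_ih\in\sF$, and $\tau_jD_AQ_ih$ equals
$D_Ah$ for $j=i$ and zero otherwise. So \eqref{Om} gives $XQ_i=S_iX$. Consequently
$P=XX^*$ satisfies \eqref{stein} with $\Theta=XD_{Q^*}$, and $XX^*=M_\Xi M_\Xi^*$ for
some multi-analytic $M_\Xi$. Fix $t'\in(0,\rho')$, and put
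$M_{\Psi'}=\mat{M_{\Phi_1}&M_\Xi/t'}$. By \eqref{key},
\begin{equation}\label{right}
\|M_{\Psi'}^*p\|^2-\|p\|^2=(t')^{-2}\|D_A\Ga_\sG^*p\|^2-\|\Ga_\sG^*p\|^2
\qquad(p\in\ell^2_d(\sG)).
\end{equation}
The range of $\Ga_\sG^*$ is dense in $\sD_A\ominus\sN$, so the right hand side is
positive for some $p$. Thus $\|M_{\Psi'}\|>1$.

Let $t$ and $\eta$ be as in the proof of Theorem \ref{main2}. Apply Lemma \ref{lem:loc}
to $M_{\Psi'}$ and the operator \eqref{Psit} simultaneously, and carry out that proof
with the resulting point $Z$ and with $q=z'$. By \eqref{right},
\[
\|D_A\Ga_\sG^*k_Z(a,q)\|>t'\|\Ga_\sG^*k_Z(a,q)\|\qquad(a\neq0),
\]
so $q\neq0$ and $\|D_A\De\|\geq t'\|\De\|=t'\eta$. By \eqref{far} the contractive
interpolants corresponding to $\Ga_+$ and $\Ga_-$ are at distance at least $2t'\eta$.
Let $t\uparrow\rho$ and $t'\uparrow\rho'$.
\end{proof}

\section{The time-variant problem}\label{sec:tv}

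Frazho, ter Horst and Kaashoek \cite[Problem 0.1]{FtHK08} introduced the following
analogue of \eqref{int}. For each $k\in\BZ$ one is given a subspace $\sF_k\subset\sU_k$
and a contraction $\om_k:\sF_k\to\sY_k\oplus\sU_{k-1}$ with components $\om_{k,1}$ and
$\om_{k,2}$. Put $\mathbf Y_k=\bigoplus_{j\leq k}\sY_j=\sY_k\oplus\mathbf Y_{k-1}$. A
\emph{solution} is a sequence $H$ of contractions $H_k:\sU_k\to\mathbf Y_k$ with
\begin{equation}\label{tv}
H_k|_{\sF_k}=\mat{\om_{k,1}\\ H_{k-1}\om_{k,2}}\qquad(k\in\BZ).
\end{equation}
There is always a central solution $\tilde H$, for which the $\sY_j$-component of
$\tilde H_k$ is
\[
\tilde H_{j,k}=(\om_{j,1}\Pi_{\sF_j})(\om_{j+1,2}\Pi_{\sF_{j+1}})\cdots
(\om_{k,2}\Pi_{\sF_k})\qquad(j\leq k).
\]
Section 4 of \cite{FtHK08} leaves open the problem of finding necessary and sufficient
conditions for uniqueness. The answer is as follows.

\begin{theorem}\label{th:tv}
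Let $\mathbb J=\{k\mid\sF_k\neq\sU_k\}$. The solution is unique if and only if
$\tilde H_{j,k}$ is a co-isometry for all $k\in\mathbb J$ and $j\leq k$. Moreover, with
respect to the norm $\sup_k\|H_k\|$ the set of solutions has diameter $2\nu$, where
\[
\nu=\sup\{\|D_{H_k^*}\|\mid H\mbox{ a solution},\ k\in\mathbb J\}
\]
and $\nu=0$ if $\mathbb J$ is empty.
\end{theorem}

\begin{proof}[\bf Proof]
Write two solutions as $H\pm\De$. Then their midpoint $H$ is a solution, and
$H_kH_k^*+\De_k\De_k^*\leq I$. So $\|\De_k\|\leq\nu$ for $k\in\mathbb J$. For
$k\notin\mathbb J$, equation \eqref{tv} gives $\De_k=0\oplus\De_{k-1}\om_{k,2}$. On
iterating, we either reach an element of $\mathbb J$, and then $\|\De_k\|\leq\nu$, or we
find that all components of $\De_k$ vanish. Thus the diameter is at most $2\nu$.

Conversely, take a solution $H$, an index $k\in\mathbb J$, and unit vectors
$g\in\sU_k\ominus\sF_k$ and $x\in\mathbf Y_k$. With $X=H_k|_{\sF_k}$ define the
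contractions
\[
H_k^\pm=X\Pi_{\sF_k}\pm\ip{\cdot}{g}D_{X^*}x .
\]
Put $H_j^\pm=H_j$ for $j<k$. For $j>k$ define $H_j^\pm$ recursively by \eqref{tv} on
$\sF_j$ and by zero on $\sU_j\ominus\sF_j$. We obtain two solutions at distance at least
$2\|D_{X^*}x\|\geq2\|D_{H_k^*}x\|$. So the diameter is $2\nu$.

As in Lemma \ref{lem:rho}, the contraction $\tilde H_k$ is a co-isometry if and only if
all its components are. If the solution is unique, then $\nu=0$, and so $\tilde H_k$ is a
co-isometry for each $k\in\mathbb J$.

Now assume the latter, fix $k\in\mathbb J$, and let $H$ be a solution. Since
$\tilde H_i^*x=\om_{i,2}^*\tilde H_{i-1}^*x$ for $x\in\mathbf Y_{i-1}$, every $\tilde H_i$
with $i\leq k$ is a co-isometry. Let $x=(x_j)\in\mathbf Y_k$ be finitely supported, and
let $x^{(i)}$ be its projection onto $\mathbf Y_i$. We claim that
$H_i^*x^{(i)}=\tilde H_i^*x^{(i)}$ for $i\leq k$. This is trivial for $i$ below the
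support of $x$. If it holds for $i-1$, then
\[
\Pi_{\sF_i}H_i^*x^{(i)}=\om_{i,1}^*x_i+\om_{i,2}^*\tilde H_{i-1}^*x^{(i-1)}
=\tilde H_i^*x^{(i)} .
\]
This vector has norm $\|x^{(i)}\|$ and $H_i$ is a contraction, so the claim holds for
$i$. Therefore $H_k=\tilde H_k$ for all $k\in\mathbb J$. Hence $\nu=0$, and the solution
is unique.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJP} M. Augat, M.T. Jury and J.E. Pascoe, Effective noncommutative
Nevanlinna--Pick interpolation in the row ball, and applications, arXiv:2005.07556.

\bibitem{BDFKMM} S.S. Boiko, V.K. Dubovoy, B. Fritzsche, B. Kirstein, C. M\"adler and
K. M\"uller, Characteristic function, Schur interpolation problem and Darlington
synthesis, arXiv:2312.17177.

\bibitem{EHK} D.E. Evans and R. H{\o}egh-Krohn, Spectral properties of positive maps on
$C^*$-algebras, \emph{J. London Math. Soc. (2)} \textbf{17} (1978), 345--355.

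\bibitem{FFK02} C. Foias, A.E. Frazho and M.A. Kaashoek, Relaxation of metric constrained
interpolation and a new lifting theorem, \emph{Integral Equations Operator Theory}
\textbf{42} (2002), 253--310.

\bibitem{FtHK06} A.E. Frazho, S. ter Horst and M.A. Kaashoek, All solutions to the
relaxed commutant lifting problem, arXiv:math/0509509.

\bibitem{FtHK07} A.E. Frazho, S. ter Horst and M.A. Kaashoek, Relaxed commutant lifting:
an equivalent version and a new application, arXiv:math/0702835.

\bibitem{FtHK08} A.E. Frazho, S. ter Horst and M.A. Kaashoek, A time-variant norm
constrained interpolation problem arising from relaxed commutant lifting,
arXiv:0809.3138.

\bibitem{tH08} S. ter Horst, Relaxed commutant lifting: existence of a unique solution,
arXiv:0808.2479.

\bibitem{LT06} W.S. Li and D. Timotin, The relaxed intertwining lifting in the coupling
approach, \emph{Integral Equations Operator Theory} \textbf{54} (2006), 97--111.

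\bibitem{Pa78} S. Parrott, On a quotient norm and the Sz.-Nagy--Foias lifting theorem,
\emph{J. Funct. Anal.} \textbf{30} (1978), 311--328.

\bibitem{P89} G. Popescu, Isometric dilations for infinite sequences of noncommuting
operators, \emph{Trans. Amer. Math. Soc.} \textbf{316} (1989), 523--536.

\bibitem{P07} G. Popescu, Free pluriharmonic majorants and noncommutative interpolation,
arXiv:0712.2742.

\bibitem{NF68} B. Sz.-Nagy and C. Foias, Dilatation des commutants d'op\'erateurs,
\emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{266} (1968), 493--495.

\end{thebibliography}

\end{document}
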